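# Optimal affine-invariant covariance estimation in polynomial time under four moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrovskii and Rudi gave an efficient covariance estimator for distributions of bounded kurtosis. Its affine-invariant error is of order $\sqrt{r\log(d/\delta)/n}$, where $r$ is the number of degrees of freedom and $\delta$ is the failure probability. Under the same assumption, we give a polynomial-time estimator with error of order $\sqrt{(r+r^{1/2+\gamma}\log(1/\delta))/n}$ for any fixed $\gamma\in(0,1/4]$. It attains the Gaussian rate $\sqrt{r/n}$, with no logarithmic factor, whenever $\log(1/\delta)\le r^{1/2-\gamma}$. A low-degree lower bound gives evidence that the exponent $1/2$ in this range is the best possible for efficient algorithms.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent copies of a centered vector $X\in\mathbb R^d$ with covariance $S$. We assume only that, for some $\kappa\ge1$,
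$$
\mathbb E\langle X,v\rangle^4\le\kappa^4(v^\top Sv)^2\qquad\text{for all }v\in\mathbb R^d. \tag{HT}
$$
For $\lambda\ge0$ such that $S_\lambda=S+\lambda I$ is invertible, put
$$
\mathrm{df}_\lambda=\operatorname{tr}(SS_\lambda^{-1}),\qquad
\mathrm{err}_\lambda(\widehat S)=\|S_\lambda^{-1/2}(\widehat S-S)S_\lambda^{-1/2}\|.
$$
The norm $\|\cdot\|$ is the Euclidean or operator norm. The letters $C,c$ denote positive absolute constants that may change from line to line.

### 1.1 Best previously known results

Ostrovskii and Rudi [OR19] obtain $\mathrm{err}_\lambda\le48\kappa^2\sqrt{\mathrm{df}_\lambda\log(4d/\delta)/n}$ with probability $1-\delta$. They require $n\ge C\kappa^4q\,\mathrm{df}_\lambda\log(4qd/\delta)$, where $q\asymp1+\log(\|S\|/\lambda)$.

Most other results concern the loss $\|\widehat S-S\|/\|S\|$. Up to constants this is the case $\lambda=\|S\|$, where $\mathrm{df}_\lambda$ is comparable to the effective rank. The table lists $n\times(\text{error})^2$ for bounded $\kappa$, writing $r$ for the relevant dimension.

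| Reference | Assumption | Polynomial time | $n\times(\text{error})^2$ |
|---|---|---|---|
| [WM17], [OR19] | (HT) | yes | $r\log d+r\log(1/\delta)$ |
| [CHKRT20] | sum-of-squares certifiable eighth moments | yes | $\widetilde O\big(r\sqrt{\log(1/\delta)}+\log(1/\delta)\big)$ |
| [AZ26], [OlR24], after [C16], [MZ20] | (HT) | none known | $r+\log(1/\delta)$ |
| **This paper**, $\gamma$ fixed | (HT) | yes | $r+r^{1/2+\gamma}\log(1/\delta)$ |

The third row is statistically optimal, even for Gaussian data. Cherapanamjeri et al. [CHKRT20] asked whether efficient estimators must lose accuracy at high confidence. I know of no earlier polynomial-time estimator with rate $\sqrt{r/n}$ under (HT) alone, even for constant $\delta$.

Related efficient algorithms treat adversarial contamination: [DHPT25] for subgaussian data, and [DHK25] and [HT26] under moment assumptions.

### 1.2 New results

**Theorem 1.** Assume (HT). Let $r\ge\max(\mathrm{df}_\lambda,8)$, $\delta\in(0,1)$ and $\gamma\in(0,1/4]$, and put
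$$
D_\delta=r/\gamma+r^{1/2+\gamma}\log(1/\delta).
$$
There is a deterministic polynomial-time estimator, given $\kappa,r,\lambda,\delta,\gamma$, with the following property. If $n\ge C\kappa^4D_\delta\log r$, then with probability at least $1-\delta$,
$$
\mathrm{err}_\lambda(\widehat S)\le C\kappa^2\sqrt{D_\delta/n}.
$$
The exponent of the running time does not depend on the parameters.

The theorem has three consequences.

1. **Optimal rate.** If $\log(1/\delta)\le r^{1/2-\gamma}$, the error is at most $C\kappa^2\sqrt{r/(\gamma n)}$.

2. **All confidence levels.** Taking $\gamma=\min(1/4,1/\log r)$ gives
$$
\mathrm{err}_\lambda(\widehat S)\le C\kappa^2\sqrt{\frac{r\log r+\sqrt r\log(1/\delta)}{n}}.
$$
For $r=d$, $\delta=2^{-d}$ and bounded $\kappa$, this is $O(d^{3/4}/\sqrt n)$. The previous efficient bound under (HT) was $O(d/\sqrt n)$. The bound $\widetilde O(d^{3/4}/\sqrt n)$ of [CHKRT20] needs certifiable eighth moments.

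3. **No condition number.** The sample size does not involve $\|S\|/\lambda$, and $\lambda=0$ is allowed. For $\gamma=1/4$, the sample-size condition of [OR19] implies ours up to an absolute constant.

Theorem 1 follows from a statement about independent vectors $x_1,\dots,x_n$ that satisfy
$$
\sum_i\mathbb E\langle x_i,v\rangle^4\le\|v\|^4\ \text{ for all }v,\qquad \sum_i\mathbb E\|x_i\|^4\le r^2. \tag{M}
$$

**Theorem 2.** Assume (M) with $r\ge8$. Let $k\ge1$, $\gamma\in(0,1/4]$ and $D=r/\gamma+r^{1/2+\gamma}k$. A deterministic polynomial-time algorithm selects $T\subseteq[n]$ such that, with probability at least $1-3e^{-k}$,
$$
\Big\|\sum_{i\in T}x_ix_i^\top-\sum_{i=1}^n\mathbb Ex_ix_i^\top\Big\|\le C\sqrt D .
$$

The last result addresses the range $\log(1/\delta)\gg\sqrt d$.

**Theorem 3.** Fix $\alpha\in(1/2,2)$ and $\max(1,\alpha)<\beta<\frac23(1+\alpha)$. Let $\delta=\exp(-d^\alpha)$ and $n=\lceil d^\beta\rceil$, with $d\to\infty$. Let $\mathbb Q_0=\mathcal N(0,I_d)^{\otimes n}$. There are a law $\mathbb Q_1$ on $(\mathbb R^d)^n$ and a constant $\varepsilon=\varepsilon(\alpha,\beta)>0$ such that:

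(a) Suppose an estimator achieves $\mathrm{err}_0\le1/4$ with probability $1-\delta$ for every law satisfying (HT) with $\kappa^4=4$. Then thresholding its least eigenvalue distinguishes $\mathbb Q_0$ from $\mathbb Q_1$ with error probability $o(1)$.

(b) Uniformly over polynomials $f$ of degree at most $d^\varepsilon$, we have $\mathbb E_{\mathbb Q_1}f\le(1+o(1))(\mathbb E_{\mathbb Q_0}f^2)^{1/2}$.

At these parameters the statistically optimal error tends to zero polynomially in $d$. Yet even constant error would solve a testing problem on which low-degree polynomials have no advantage.

**Limitations.** Theorem 3 is evidence of hardness, not an unconditional lower bound for all algorithms. I do not determine the best efficient rate when $\log(1/\delta)\gg\sqrt r$. When $\log(1/\delta)\gg r$, the bound of [CHKRT20] is smaller under its stronger assumption. Our estimator is also slower than that of [OR19]. It uses $O(n^2\log r)$ eigendecompositions and $O(n^2)$ convex quadratic programs, which we treat as exact subroutines.

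### 1.3 Method and credit

The algorithm deletes points until the Gram matrix passes polynomially many spectral tests. The main tests examine the points that are strongly correlated with one of two data points. These tests certify that no set of about $k/\log r$ points has large covariance (Lemma 5). A probabilistic argument extends this to sets of size $D$ (Lemma 2), and that suffices for estimation (Lemma 1).

Several ingredients come from earlier work.

- Lemma 1 is a variant of the PAC-Bayesian bounds in [C16, AZ26, OlR24].
- Lemma 2 adapts Tikhomirov's sparsification and halving argument [T18], using Maurey-type random rounding with norm-dependent steps.
- Hopkins and Tiegel [HT26] use data points to probe the $2\to4$ norm. Filtering by inner products appears in [DHK25]. Our weight update is the usual one in robust statistics [DK23].
- Iterated whitening is from [OR19]. Our initialization is inspired by the $\ell_1/\ell_\infty$ programs of [SWW12].
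- Theorem 3(b) is a noisy variant of the planted sparse vector calculation of Mao and Wein [MW25].

## 2. Tools

We use four standard facts about independent random variables. See [BLM13] for the first three and [C16] for the last.

**(F1) Chernoff's bound.** A sum of independent indicators with mean at most $\mu$ is at least $b\ge\mu$ with probability at most $(e\mu/b)^b$.

**(F2) Self-bounding suprema.** Let $W=\sup_f\sum_if(x_i)$, over a separable class of functions with values in $[0,u]$. Then $\log\mathbb Ee^{W/u}\le(e-1)\mathbb EW/u$. Hence $W\le2\mathbb EW+uk$ with probability at least $1-e^{-k}$.

**(F3) Talagrand's convex distance inequality.** Suppose $x=(x_1,\dots,x_n)$ lies in $\mathcal A$ with probability at least $1/2$. Then, with probability at least $1-e^{-k}$, for every $u\in\mathbb R_+^n$ there is $y\in\mathcal A$ with $\sum_{i:x_i\ne y_i}u_i\le2\sqrt{k+1}\,\|u\|$.

**(F4) PAC-Bayesian inequality.** Fix a bounded function $f$ and a probability measure $\nu_0$. With probability at least $1-e^{-u}$, every probability measure $\nu$ satisfies
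$$
\int\sum_if(x_i,\theta)\,d\nu(\theta)\le\int\sum_i\log\mathbb Ee^{f(x_i,\theta)}\,d\nu(\theta)+\mathrm{KL}(\nu\|\nu_0)+u.
$$

**Lemma 1.** Assume (M), $k\ge1$ and $\Delta^2\ge\max(r,k)$. With probability at least $1-e^{-k}$, every unit vector $v$ satisfies
$$
\Big|\sum_i\min\{\langle x_i,v\rangle^2,\Delta^{-1}\}-\sum_i\mathbb E\langle x_i,v\rangle^2\Big|\le C\Delta,
\qquad
\#\{i:\langle x_i,v\rangle^2>\Delta^{-1}\}\le C\Delta^2 .
$$

*Proof.* For $\|v\|\le1$ let $\nu_v=\mathcal N(v,\Delta^{-2}I)$, so that $\mathrm{KL}(\nu_v\|\nu_0)\le\Delta^2/2$. Put $\xi_i=\sqrt\Delta\langle x_i,\theta\rangle$. Under $\theta\sim\nu_v$, it has the law of $a_i+b_ig$, where $g$ is standard normal, $a_i=\sqrt\Delta\langle x_i,v\rangle$ and $b_i=\|x_i\|/\sqrt\Delta$. By (M),
$$
\int\sum_i\mathbb E\xi_i^4\,d\nu_v\le24\sum_i\mathbb E(a_i^4+b_i^4)\le48\Delta^2 .
$$

Let $\phi(z)=\min(z^2,1)$. We have $|\phi(z)-z^2|\le z^4$ and $\phi(z)^2\le z^4$. Since $e^w\le1+w+w^2$ for $|w|\le1$, for each fixed $\theta$,
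$$
\log\mathbb Ee^{\pm\phi(\xi_i)}\le\pm\mathbb E\xi_i^2+2\mathbb E\xi_i^4,\qquad
\log\mathbb Ee^{\phi(\xi_i)^2}\le2\mathbb E\xi_i^4 .
$$
Put $F(a,b)=\mathbb E\phi(a+bg)$. The inequality $|a+bg|\ge|a|+|b|$ holds with probability at least $\mathbb P(g\ge1)$, so $\mathbb E\phi(a+bg)^2\ge c\min(a^4+b^4,1)$. Applying (F4) to $\phi$, $-\phi$ and $\phi^2$ with $u=k+\log3$ gives, for all $\|v\|\le1$,
$$
\Big|\sum_iF(a_i,b_i)-\sum_i\mathbb E(a_i^2+b_i^2)\Big|\le C\Delta^2,\qquad
\sum_i\min(a_i^4+b_i^4,1)\le C\Delta^2. \tag{1}
$$
The second inequality proves the counting claim.

Next, $0\le F\le1$ and $|F(a,b)-a^2-b^2|\le24(a^4+b^4)$. Therefore
$$
|F(a,b)-F(0,b)-\phi(a)|\le48\min(a^4+b^4,1).
$$
Subtracting the case $v=0$ of (1) now yields $|\sum_i\phi(a_i)-\sum_i\mathbb Ea_i^2|\le C\Delta^2$. Divide by $\Delta$. ∎

## 3. From small submatrices to large ones

Let $H$ be the Gram matrix with its diagonal removed: $H_{ij}=\langle x_i,x_j\rangle$ for $i\ne j$, and $H_{ii}=0$. For $T\subseteq[n]$ define
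$$
R_T(\ell)=\max\{\|H_{II'}\|:\ I,I'\subseteq T\text{ disjoint},\ |I|,|I'|\le\ell\}.
$$
For $B\subseteq T$ and positive integers $m,\ell$,
$$
\|H_{BB}\|\le2R_T(|B|),\qquad R_T(m\ell)\le mR_T(\ell). \tag{2}
$$
For the first inequality, split $B$ uniformly at random into two parts and keep only the entries between the parts. The resulting matrix has mean $H_{BB}/2$. For the second, cut the matrix into $m\times m$ blocks.

Given $\tau>0$, call $T$ *incoherent* if $|H_{ij}|\le2\sqrt\tau$ for all $i,j\in T$.

**Lemma 2.** Let $M\ge1$ and $0<\tau\le M^2$. Let the $x_i$ be independent, with
$$
\sum_i\mathbb E\langle x_i,v\rangle^4\le\|v\|^4\ \text{ for all }v,\qquad \|x_i\|^2\le\tau,\qquad\sum_i\mathbb E\|x_i\|^4\le\tau^2M .
$$
Fix an integer $\ell_0\ge1$. With probability at least $1-(\ell_0/(eM))^{\ell_0}$, every incoherent $T$ satisfies
$$
R_T(M)\le C\big(R_T(\ell_0)+\sqrt M+\sqrt\tau M^{1/4}\big).
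$$

*Proof.* Put $\ell_1=800\ell_0$. If $\ell_1\ge M$, the claim follows from (2). Otherwise consider the sizes $\ell=2^p\ell_1\le M$ with $p\ge1$. For each of them, write $L=\log(eM/\ell)\ge1$.

**Step 1: a union bound over integer combinations.** Fix $\ell$. Zero vectors play no role and receive coefficient zero throughout. For $x_i\neq0$ and $z\in\mathbb Z^n$, define
$$
\omega_i=\frac{\|x_i\|^4}{\tau^2},\qquad \Lambda_i=L+\log\frac1{\omega_i},\qquad \eta_i=\frac{\Lambda_i}{\sqrt\ell},
$$
$$
y_z=\sum_iz_i\eta_ix_i,\qquad \operatorname{cost}(z)=\sum_i|z_i|\Lambda_i .
$$
Since $\Lambda_i\ge1$ and $\sum_i\mathbb E\omega_i\le M$, independence gives
$$
\mathbb E\sum_ze^{-\operatorname{cost}(z)}\le\prod_i(1+4e^{-L}\mathbb E\omega_i)\le e^{2\ell}.
$$
So the expected number of $z$ with cost at most $400\ell$ is at most $e^{402\ell}$.

Call $z$ *bad* if at least $\ell/400$ indices $j\notin\operatorname{supp}z$ satisfy
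$$
\langle y_z,x_j\rangle^2>C_1e^{L/4}\|y_z\|^2/\sqrt\ell .
$$
Fix $z$ and condition on the vectors in its support. This fixes $y_z$ and the cost. By Markov's inequality, the expected number of such $j$ is at most $\ell e^{-L/2}/C_1^2$. By (F1), for a large absolute $C_1$, the conditional probability that $z$ is bad is at most $\exp(-403\ell-\ell L/800)$.

Hence, except with probability $\exp(-\ell-\ell L/800)$, no $z$ of cost at most $400\ell$ is bad. The function $\ell\log(eM/\ell)$ increases on $(0,M]$. So the total failure probability over all the sizes $\ell$ is at most
$$
e^{-\ell_1}(\ell_1/(eM))^{\ell_0}\le(\ell_0/(eM))^{\ell_0}.
$$
From now on, fix a sample outside these failure events.

**Step 2: every sparse combination has few large projections.** Let $T$ be incoherent, $I\subseteq T$ with $|I|\le\ell$, and $y=\sum_{i\in I}a_ix_i$ with $\|a\|=1$. Put
$$
V=\|y\|^2+2\tau L,\qquad \theta^2=C_2Ve^{L/4}/\sqrt\ell ,
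$$
where $C_2\ge800C_1$ is a large absolute constant. We claim that
$$
\#\{j\in T\setminus I:\ |\langle y,x_j\rangle|>\theta\}<\ell/2. \tag{3}
$$

Round each $a_i/\eta_i$ independently to an adjacent integer $z_i$, preserving its mean. Then $\mathbb Ey_z=y$, $\mathbb E|z_i|=|a_i|/\eta_i$ and $\operatorname{Var}z_i\le|a_i|/\eta_i$. Also $\|a\|_1\le\sqrt\ell$ and
$$
\Lambda_i\|x_i\|^2=\tau\sqrt{\omega_i}\,(L+\log(1/\omega_i))\le2\tau L .
$$
It follows that
$$
\mathbb E\operatorname{cost}(z)\le\ell,\qquad\mathbb E\|y_z\|^2\le V. \tag{4}
$$

Let $i\in I$ and $j\in T\setminus I$. Incoherence, Cauchy–Schwarz and $\sqrt\tau\le M$ give $|H_{ij}|\le2\sqrt\tau\min(1,M\omega_i^{1/4})$. For $0<\omega\le1$ we have $\min(1,M\omega^{1/4})\log(1/\omega)\le4\log M+2$. Hence
$$
(\eta_iH_{ij})^2\le\frac{C\tau\log^2(eM)}{\ell}\le\frac{C\tau M^{1/4}}{\ell}\le\frac{C\tau e^{L/4}}{\sqrt\ell}\le\theta^2 .
$$

Suppose $m=\langle y,x_j\rangle$ has $|m|>\theta$. The variable $Y=\langle y_z,x_j\rangle$ equals $m$ plus a sum of independent centered terms bounded by $\theta$. If $\sigma^2$ is its variance, then
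$$
\mathbb EY^4\le8(m^4+3\sigma^4+\theta^2\sigma^2)\le24(\mathbb EY^2)^2 .
$$
The Paley–Zygmund inequality gives $\mathbb P(Y^2>\theta^2/2)\ge1/96$. By (4) and Markov's inequality, the three conditions
$$
Y^2>\theta^2/2,\qquad\operatorname{cost}(z)\le400\ell,\qquad\|y_z\|^2\le400V
$$
hold together with probability at least $1/96-2/400>1/200$.

If (3) failed, some rounding would therefore satisfy these conditions for at least $\ell/400$ indices $j$. That $z$ would be bad and have cost at most $400\ell$, contradicting Step 1.

**Step 3: halving.** Let $\ell_*$ be the largest number $2^p\ell_1\le M$ with $p\ge0$, and let $R_*=R_T(\ell_*)$. In Step 2, $\|y\|^2\le\tau+2R_*$ by (2). Thus
$$
\ell\theta^2\le\epsilon_\ell:=C(R_*+\tau)\sqrt M\,Le^{-L/4}.
$$

Take disjoint $I,I'\subseteq T$ of size at most $\ell$. Choose $a$ so that $\|H_{II'}\|^2=\sum_{j\in I'}\langle y,x_j\rangle^2$. By (3), there is $I''\subseteq I'$ with $|I''|\le\ell/2$ and $\|H_{II'}\|^2\le\|H_{II''}\|^2+\epsilon_\ell$. Repeating this with the two sets interchanged gives
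$$
R_T(\ell)^2\le R_T(\ell/2)^2+2\epsilon_\ell .
$$
The values of $L$ are spaced by $\log2$, so $\sum_\ell Le^{-L/4}\le C$. Therefore
$$
R_*^2\le R_T(\ell_1)^2+C(R_*+\tau)\sqrt M .
$$
Solve for $R_*$. By (2), $R_T(M)\le2R_*$ and $R_T(\ell_1)\le800R_T(\ell_0)$, which finishes the proof. ∎

## 4. The filter and the proof of Theorem 2

### 4.1 Parameters and tests

Set
$$
\Delta=\sqrt D,\quad\tau=\frac r\Delta,\quad K=\Big\lceil\frac{2k}{\log r}\Big\rceil,\quad t=\frac\Delta K,\quad\rho=2r^\gamma,\quad s_*=\frac{r^{2/3}}\Delta .
$$
The *scales* are the numbers $s=t\rho^p<s_*$ with integer $p\ge0$. Let $J$ be their number, possibly zero.

We have $K\le2k\le D$ and $s_*/t\le2r^{1/6}$. Hence $J\le C\min(1/\gamma,\log r)$. We will use
$$
(J+1)\tau\le C\Delta,\qquad \tau^2/s_*^3=\Delta,\qquad K\rho\tau(1/t+J)\le CD. \tag{5}
$$
The first relation follows from $\tau\le\gamma\Delta$, and the second is an identity. For the third, $K\rho\tau/t\le8k^2r^{1+\gamma}/D\le8D$. Moreover $\tau\le\sqrt{\gamma r}$ and $J\le C\sqrt{(\log r)/\gamma}$, so
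$$
K\rho\tau J\le C(1+k/\log r)\,r^{1/2+\gamma}\sqrt{\log r}\le CD .
$$

The algorithm first replaces each $x_i$ with $\|x_i\|^2>\tau$ by zero. These indices are omitted from its final output. The replacement preserves (M). For unit $v$, it changes $\sum_i\mathbb E\langle x_i,v\rangle^2$ by at most
$$
\tau^{-1}\sum_i\mathbb E\big[\|x_i\|^2\langle x_i,v\rangle^2\big]\le r/\tau=\Delta .
$$
So we may assume in this section that $\|x_i\|^2\le\tau$ for all $i$.

For each scale $s$ define
$$
\Gamma_s(i)=\{j:|H_{ij}|>s\},\qquad h_s=C_*(\tau/s^2+\tau/s),
$$
where the absolute constant $C_*$ is fixed in Lemma 3. Call $i$ an *anchor* if $\|x_i\|^2\ge\Delta^{-3}$. If $\Gamma_s(i)$ is nonempty, then $\|x_i\|^2\ge t^2/\tau\ge\Delta^{-3}$, so $i$ is an anchor.

A *test* is a pair $(F,A)$, where $F\subseteq[n]$, $|F|\le2$, and $A$ is a symmetric $n\times n$ matrix. Its *value* on $T$ is $\|A_{TT}\|$ if $F\subseteq T$, and zero otherwise. There are two kinds of tests.

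- **Row tests.** For each $i$, take $F=\{i\}$ and $A_{ij}=A_{ji}=H_{ij}^2/\tau$ for all $j$, with all other entries zero. When $i\in T$, the value is $\tau^{-1}(\sum_{j\in T}H_{ij}^4)^{1/2}$.
- **Pair tests.** For anchors $i,j$, possibly equal, and each scale $s$, take $F=\{i,j\}$. With $U=\Gamma_s(i)\cup\Gamma_s(j)$, let $A$ equal $H/h_s$ on $U\times U$ and zero elsewhere.

Call $T$ *$b$-regular* if every test has value at most $b$ on $T$. This property depends only on $(x_i)_{i\in T}$ and passes to subsets. By the row tests, every 2-regular set is incoherent.

**The filter.** Start with $w_i=1$ for all $i$, and always let $T=\{i:w_i>0\}$. While some test $(F,A)$ has value greater than 2 on $T$:

1. Take a unit eigenvector $a$ of $A_{TT}$ whose eigenvalue has the largest absolute value.
2. Put $p_i=a_i^2+\mathbf 1\{i\in F\}$ for $i\in T$, and $p_i=0$ otherwise.
3. Subtract from $w$ the largest multiple of $p$ that keeps $w\ge0$.

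Each iteration removes an index, and a test that passes never fails later. So the filter needs $O(n^2(J+1))$ eigendecompositions. Its output is 2-regular.

### 4.2 Few points are removed

**Lemma 3.** With probability at least $1/2$, there is a 1-regular set that omits at most $CD$ indices.

*Proof.* Let $T_1=\{i:\sum_jH_{ij}^4\le\tau^2\}$. Conditioning on $x_i$ and using (M) gives $\mathbb E\sum_jH_{ij}^4\le\mathbb E\|x_i\|^4$. Hence $\mathbb E|T_1^c|\le r^2/\tau^2=D$. The set $T_1$ is incoherent, and every row test has value at most 1 on it. Also $|\Gamma_s(i)|\le\tau^2/s^4$ for $i\in T_1$.

Fix $i,j,s$. Put $U=\Gamma_s(i)\cup\Gamma_s(j)$ and $M=2\tau^2/s^4$. Since $s<s_*$,
$$
M\ge Dr^{-2/3}\ge D^{1/3},\qquad\tau\le D^{1/2}\le M^2 .
$$
Condition on $x_i,x_j$. The vectors $x_l\mathbf 1\{l\in U\}$, for $l\notin\{i,j\}$, are then independent. Markov's inequality and (M) give $\sum_{l\notin\{i,j\}}\mathbb P(l\in U)\le M$. So these vectors satisfy the assumptions of Lemma 2.

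Apply that lemma with $\ell_0=33$, and call $(i,j,s)$ *exceptional* if its conclusion fails. This has conditional probability at most $CD^{-11}$.

Suppose $(i,j,s)$ is not exceptional and $i,j\in T_1$. Then $|U|\le M$. The set $U'=(U\cap T_1)\setminus\{i,j\}$ is incoherent, and $R_{U'}(33)\le33\sqrt\tau$. By Lemma 2 and (2),
$$
\|H_{U'U'}\|\le C(\sqrt M+\sqrt\tau M^{1/4}).
$$
By Cauchy–Schwarz, rows $i$ and $j$ of $H$, restricted to $U$, have norm at most $\sqrt\tau M^{1/4}$. So the same bound, with a larger $C$, holds on $U\cap T_1$. This bound is at most $h_s$ once $C_*$ is large enough.

The expected number of anchors is at most $r^2\Delta^6\le D^5$. By independence, the expected number of ordered pairs of anchors is at most $2D^{10}$. The expected number of exceptional triples with both indices anchors is therefore at most $CJ/D\le C$.

Remove the indices of these triples from $T_1$. The remaining set is 1-regular and omits at most $D+C$ indices in expectation. Markov's inequality completes the proof. ∎

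**Lemma 4.** With probability at least $1-e^{-k}$, the filter removes at most $CD$ indices.

*Proof.* Let $T_0$ be any 1-regular set. We first show that $\sum_{i\notin T_0}p_i\ge1/5$ in every iteration. This is clear if $F\not\subseteq T_0$.

Otherwise write $a=a'+a''$, with $a'$ supported on $T\cap T_0$ and $a''$ on $T\setminus T_0$. Put $\mu=\|A_{TT}\|>2$. Restricting the eigenvector equation to $T\cap T_0$ gives
$$
\mu\|a'\|\le\|a'\|+\mu\|a''\|.
$$
Thus $\|a'\|\le2\|a''\|$, and so $\|a''\|^2\ge1/5$.

Let $u=\mathbf 1-w\in[0,1]^n$ at termination. It is a nonnegative combination of the vectors $p$, each of which has $\|p\|_1\le3$. Therefore
$$
\|u\|_1\le15\sum_{i\notin T_0}u_i\qquad\text{for every 1-regular }T_0. \tag{6}
$$

Let $\mathcal A$ be the set of samples for which the conclusion of Lemma 3 holds. By (F3), with probability at least $1-e^{-k}$ there is $y\in\mathcal A$ with
$$
\sum_{i:x_i\ne y_i}u_i\le2\sqrt{(k+1)\|u\|_1}.
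$$
Intersect the large 1-regular set of $y$ with $\{i:x_i=y_i\}$. The result is 1-regular for $x$. Hence (6) gives
$$
\|u\|_1\le CD+30\sqrt{(k+1)\|u\|_1}.
$$
Since $k\le D$, we conclude that $|T^c|\le\|u\|_1\le CD$. ∎

### 4.3 The tests control every small subset

The next lemma is deterministic.

**Lemma 5.** If $T$ is 2-regular, $B\subseteq T$ and $|B|\le2K$, then $\|H_{BB}\|\le C\Delta$.

*Proof.* Let $\mu=\|H_{BB}\|$. By (5) we may assume $\mu\ge4(J+1)\tau$. Since $H_{BB}\succeq-\tau I$, the number $\mu$ is then the largest eigenvalue of $H_{BB}$. Let $a$ be a corresponding unit eigenvector.

For $U\subseteq B$, write $a_U$ for the restriction of $a$ to $U$, and put $\pi(U)=\|a_U\|^2$. From $H_{BB}+\tau I\succeq\mu aa^\top$ we get
$$
a_U^\top Ha_U\ge\mu\,\pi(U)^2-\tau\,\pi(U). \tag{7}
$$

**Removing heavy neighborhoods.** Fix a scale $s$ and put $m_s=4h_s/\mu$. Start with $U_s=\emptyset$. While some $i\in B$ has $\pi\big((B\cap\Gamma_s(i))\setminus U_s\big)\ge m_s$, add the set $(B\cap\Gamma_s(i))\setminus U_s$ to $U_s$ as a new *piece*. The pieces are disjoint.

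Any two pieces $V,V'$, possibly equal, lie in the set examined by one pair test whose anchors are in $T$. Thus
$$
|a_V^\top Ha_{V'}|\le2h_s\sqrt{\pi(V)\pi(V')}\le\frac{2h_s}{m_s}\pi(V)\pi(V')=\frac\mu2\,\pi(V)\pi(V').
$$
Summing over pairs of pieces gives $a_{U_s}^\top Ha_{U_s}\le\frac\mu2\pi(U_s)^2$. Comparing with (7), we obtain $\pi(U_s)\le2\tau/\mu$.

Let $W=B\setminus\bigcup_sU_s$. Then $\pi(W)\ge1/2$, and
$$
\pi(W\cap\Gamma_s(i))<m_s\qquad\text{for all }i\in B\text{ and all scales }s. \tag{8}
$$

**Bounding the remainder.** Split $a_W^\top Ha_W$ according to the size of the entries.

- Entries with $|H_{ij}|\le t$ contribute at most $t\|a\|_1^2\le2Kt=2\Delta$.
- By the row tests, entries with $|H_{ij}|>s_*$ have absolute row sums at most $4\tau^2/s_*^3=4\Delta$. They contribute at most $4\Delta$.
- Every other entry satisfies $s<|H_{ij}|\le\rho s$ for some scale $s$. By $|a_ia_j|\le(a_i^2+a_j^2)/2$, symmetry and (8), the entries at scale $s$ contribute at most
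$$
\rho s\sum_{i\in W}\pi(W\cap\Gamma_s(i))\le2K\rho s\,m_s .
$$

Since $\sum_ssh_s\le C_*\tau(2/t+J)$, relations (7) and (5) give
$$
\frac\mu4-\tau\le6\Delta+\frac{8K\rho}{\mu}\sum_ssh_s\le6\Delta+\frac{CD}{\mu}.
$$
Hence $\mu\le C\Delta$. ∎

### 4.4 Proof of Theorem 2

Apply Lemma 2 with $M=D$ and $\ell_0=K$. Its assumptions hold because $r^2=\tau^2D$. Since $eD/K\ge\sqrt r$, its failure probability is at most $r^{-K/2}\le e^{-k}$. So the conclusions of Lemmas 1, 2 and 4 hold together with probability at least $1-3e^{-k}$.

On this event, let $T$ be any 2-regular set with $|T^c|\le CD$. The output of the filter is such a set. Lemma 5 gives $R_T(K)\le C\Delta$. Lemma 2 then gives $R_T(D)\le C\Delta$. By (2),
$$
\Big\|\sum_{i\in B}x_ix_i^\top\Big\|\le\tau+2R_T(D)\le C\Delta\qquad\text{whenever }B\subseteq T,\ |B|\le D. \tag{9}
$$

Fix a unit vector $v$ and put $\Phi(v)=\sum_{i=1}^n\min\{\langle x_i,v\rangle^2,\Delta^{-1}\}$. By Lemma 1, at most $CD$ terms are truncated. Those that lie in $T$ can be split into boundedly many sets covered by (9). Hence
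$$
\Phi(v)-|T^c|/\Delta\le\sum_{i\in T}\langle x_i,v\rangle^2\le\Phi(v)+C\Delta .
$$
Finally, $|T^c|/\Delta\le C\Delta$, and Lemma 1 places $\Phi(v)$ within $C\Delta$ of $\sum_i\mathbb E\langle x_i,v\rangle^2$. ∎

## 5. Affine invariance and the proof of Theorem 1

By Minkowski's inequality, (HT) implies $\mathbb E\|AX\|^4\le\kappa^4(\operatorname{tr}ASA^\top)^2$ for every matrix $A$. Consequently, if $P\succeq S_\lambda$ is fixed, the $N$ vectors
$$
x_i=\frac{P^{-1/2}X_i}{\kappa N^{1/4}},\qquad i\le N, \tag{10}
$$
satisfy (M). Apply Theorem 2 to them and set $\widehat S=N^{-1}\sum_{i\in T}X_iX_i^\top$. With probability at least $1-3e^{-k}$,
$$
-\epsilon P\preceq\widehat S-S\preceq\epsilon P,\qquad\epsilon=C\kappa^2\sqrt{D/N}. \tag{11}
$$
It remains to find $P$ comparable to $S_\lambda$. We begin with a crude choice whose quality does not depend on the condition number.

**Lemma 6.** Let $k\ge1$ and $N\ge C\kappa^4(r+k\sqrt r)$. From $N$ observations one can compute in polynomial time a matrix $P_0$ such that $S_\lambda\preceq P_0\preceq C_3rS_\lambda$ with probability at least $1-4e^{-k}$. Here $C_3$ is an absolute constant.

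*Proof.* Let $b=\kappa^2/\sqrt{\epsilon_0}$, where $\epsilon_0\in(0,1)$ is a small absolute constant. For $T\subseteq[N]$ define the convex set
$$
\mathcal K_T=\Big\{\frac1N\sum_{j\in T}\alpha_jX_j+\sqrt\lambda\,z:\ \ \frac{\|\alpha\|^2}{N}+\|z\|^2\le1,\ \ \|\alpha\|_\infty\le b\Big\}.
$$
Start with $T=[N]$. While some $i\in T$ has $X_i\notin4b\sqrt r\,\mathcal K_T$, delete that index. Each membership test is a convex quadratic program. Output
$$
P_0=2\Big(\frac1N\sum_{i\in T}X_iX_i^\top+\lambda I\Big).
$$

For the analysis, put $Z_i=S_\lambda^{-1/2}X_i$ and $T_0=\{i:\|Z_i\|\le b\sqrt r\}$. Let $g_T$ be the support function of $S_\lambda^{-1/2}\mathcal K_T$. For unit $v$, define
$$
\Psi_T(v)=\frac1N\sum_{j\in T}\min\{\langle Z_j,v\rangle^2,b^2\}+\lambda\|S_\lambda^{-1/2}v\|^2 .
$$

Apply Lemma 1 to the vectors (10) with $P=S_\lambda$, taking $\Delta=\epsilon_0\sqrt N/\kappa^2$. It gives $|\Psi_{[N]}(v)-1|\le C\epsilon_0$ for all unit $v$. Next, $\mathbb P(i\notin T_0)\le\kappa^4/b^4=\epsilon_0/b^2$, so (F2) gives $|T_0^c|\le3\epsilon_0N/b^2$. For small $\epsilon_0$, except with probability $2e^{-k}$,
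$$
\tfrac12\le\Psi_{T_0}(v)\le\Psi_{[N]}(v)\le\tfrac32\qquad\text{for all unit }v. \tag{12}
$$

**Lower bound.** Let $2\alpha_j$ be $\langle Z_j,v\rangle$ clipped to $[-b,b]$, and let $2z=\sqrt\lambda S_\lambda^{-1/2}v$. By (12), this choice is feasible in $\mathcal K_{T_0}$ and gives $g_{T_0}(v)\ge\Psi_{T_0}(v)/2\ge1/4$. So $S_\lambda^{-1/2}\mathcal K_{T_0}$ contains the ball of radius $1/4$. By induction, no index of $T_0$ is ever deleted. Now (12) gives $P_0\succeq S_\lambda$.

**Upper bound.** Put $u=N/(bk)$ and $f_v(z)=\min\{(|\langle z,v\rangle|-b)_+,u\}$. For unit $v$ we have $\mathbb Ef_v(Z_1)\le\kappa^4/b^3\le1/b$. Symmetrization and contraction give
$$
\mathbb E\sup_{\|v\|=1}\sum_jf_v(Z_j)\le N/b+2\sqrt{Nr}\le3N/b .
$$
By (F2), the supremum is at most $7N/b$ except with probability $e^{-k}$. In particular, for each $v$, at most $7k$ indices have $f_v(Z_j)=u$.

Let $T$ be the final set and $\zeta=\max_{i\in T}\|Z_i\|$. Split each $|\langle Z_j,v\rangle|$ into its part up to $b$ and its excess. Apply Cauchy–Schwarz to the former and $|\alpha_j|\le b$ to the latter. This gives
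$$
g_T(v)\le\sqrt{\Psi_T(v)}+\frac bN\Big(\frac{7N}b+7k\zeta\Big)\le9+\frac{7kb\zeta}N .
$$
Every surviving point passes its membership test. Taking $v$ in the direction of the longest surviving $Z_i$, we get
$$
\zeta\le4b\sqrt r\,(9+7kb\zeta/N).
$$
Since $N\ge56b^2k\sqrt r$, it follows that $\zeta\le\zeta_0:=72b\sqrt r$. A last application of (F2) shows that, except with probability $e^{-k}$,
$$
\frac1N\sum_{i\in T}\|Z_i\|^2\le\frac1N\sum_{i=1}^N\min(\|Z_i\|^2,\zeta_0^2)\le2r+\frac{\zeta_0^2k}{N}\le Cr .
$$
Thus $P_0\preceq C_3rS_\lambda$. ∎

**Proof of Theorem 1.** Let $q=\lceil\log_2(C_3r)\rceil$ and $k=\log(4(q+2)/\delta)$. Since $r^{3/4}\log(4(q+2))\le Cr$, the quantity $D$ of Theorem 2 is at most $CD_\delta$.

Reserve half of the sample, and split the rest into $q+1$ batches of equal size. By the assumption on $n$, each batch is large enough for Lemma 6 and for (11) with $\epsilon\le1/4$.

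Compute $P_0$ from the first batch. For $j=0,\dots,q-1$, use a fresh batch and $P=P_j$ to compute the estimate $\widehat S_j$ in (11). Then set
$$
P_{j+1}=\widehat S_j+\lambda I+P_j/4 .
$$
If some $P_j$ is singular, output zero. This happens only on the failure events counted below.

Conditionally on the earlier batches, whenever $P_j\succeq S_\lambda$, (11) gives
$$
S_\lambda\preceq P_{j+1}\preceq S_\lambda+P_j/2
$$
with probability at least $1-3e^{-k}$. If all steps succeed, then $S_\lambda\preceq P_q\preceq2S_\lambda+2^{-q}P_0\preceq3S_\lambda$.

Finally, apply (11) to the reserved half with $P=P_q$. This gives $\mathrm{err}_\lambda\le C\kappa^2\sqrt{D_\delta/n}$. The total failure probability is at most $4(q+2)e^{-k}=\delta$. ∎

## 6. Proof of Theorem 3

Choose $\alpha'<\alpha$ with $\beta<\frac23(1+\alpha')$. Since $\beta>1$, this forces $\alpha'>1/2$, and hence $\beta<\alpha'+1/2$. Put $p=d^{\alpha'-\beta}$, which tends to zero.

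For a unit vector $v$ and $w\in[0,1]$, define a law $\mu_{v,w}$ as follows. Its component in $v^\perp$ is standard Gaussian. Its component along $v$ is $(g+\xi)/\sqrt2$. Here $g$ is standard normal, and $\xi$ equals each of $\pm p^{-1/2}$ with probability $w/2$ and is zero otherwise. All these variables are independent.

To sample from $\mathbb Q_1$, draw $v$ uniformly from $\{\pm d^{-1/2}\}^d$, and then draw $n$ independent points from $\mu_{v,p}$.

**(a)** For $w=p^2$ we have $\mathbb E(g+\xi)^2=1+p$ and $\mathbb E(g+\xi)^4=4+6p\le4(1+p)^2$. Adding an independent centered Gaussian preserves this moment ratio bound. So $\mu_{v,p^2}$ satisfies (HT) with $\kappa^4=4$, and its variance along $v$ is $(1+p)/2$.

Declare $\mathbb Q_1$ when $\lambda_{\min}(\widehat S)<3/4$. Under $\mathbb Q_0$ this has probability at most $\delta$. Under $\mu_{v,p^2}^{\otimes n}$ it has probability at least $1-\delta$, once $p<1/5$.

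Now change $w$ from $p^2$ to $p$. If $m$ of the variables $\xi_i$ are nonzero, the likelihood ratio of the underlying variables is at most $p^{-m}$. So the error probability under $\mathbb Q_1$ is at most
$$
p^{-2np}\delta+\mathbb P\big(\mathrm{Bin}(n,p)>2np\big).
$$
Both terms tend to zero, because $np\sim d^{\alpha'}$ and $\delta=\exp(-d^\alpha)$.

**(b)** Let $\mathsf h_j$ be the orthonormal Hermite polynomials. The density of $\mu_{v,p}$ with respect to $\mathcal N(0,I)$ is $\sum_ja_j\mathsf h_j(\langle x,v\rangle)$, where
$$
a_j=\mathbb E\,\mathsf h_j\big((g+\xi)/\sqrt2\big)=2^{-j/2}\,\mathbb E\,\mathsf h_j(\xi).
$$
We have $a_0=1$. The odd coefficients vanish by symmetry, and $a_2=0$ because $\mathbb E\xi^2=1$.

For even $j\ge4$, the identity $\sqrt{j!}\,\mathsf h_j(x)=\mathbb E(x+\mathrm ig)^j$ gives $|\mathsf h_j(x)|\le2^{j-1}(|x|^j+1)$. Since $\mathbb E|\xi|^j=p^{1-j/2}\ge1$, we obtain
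$$
a_j^2\le p^2(2/p)^j .
$$

Let $A_\ell$ be the supremum of $\mathbb E_{\mathbb Q_1}f/(\mathbb E_{\mathbb Q_0}f^2)^{1/2}$ over nonzero polynomials of degree at most $\ell$. It equals the norm of the projection of $d\mathbb Q_1/d\mathbb Q_0$ onto those polynomials. With $v'$ an independent copy of $v$, Hermite orthogonality gives
$$
A_\ell^2=\sum_{j_1+\dots+j_n\le\ell}\Big(\prod_ia_{j_i}^2\Big)\,\mathbb E\langle v,v'\rangle^{j_1+\dots+j_n}.
$$
Khintchine's inequality gives $\mathbb E\langle v,v'\rangle^j\le(\ell/d)^{j/2}$ for even $j\le\ell$. Put $\vartheta=2\sqrt{\ell/d}/p$. If $\vartheta\le1/2$, then
$$
A_\ell^2\le\Big(1+p^2\sum_{j\ge4}\vartheta^j\Big)^n\le\exp\Big(\frac{32\,n\ell^2}{p^2d^2}\Big).
$$
Both $1/(p\sqrt d)=d^{\beta-\alpha'-1/2}$ and $n/(pd)^2\sim d^{3\beta-2\alpha'-2}$ are negative powers of $d$. So for $\ell=d^\varepsilon$ with $\varepsilon$ small enough, $\vartheta\to0$ and $A_\ell=1+o(1)$. ∎
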